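\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\inj}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Unitary representations of good parity]
{Unitary representations of good parity\\ and poles of intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

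\begin{document}

\begin{abstract}
Let $G$ be a split odd special orthogonal group or a symplectic group over a $p$-adic field.
Atobe and M\'inguez showed that the good parity part of an irreducible unitary representation of $G$
is of Arthur type.
We give a simpler proof, which does not use the explicit construction of $A$-packets.
An $A$-parameter is written down from the orders of the poles of standard intertwining operators,
and membership in its packet is deduced from Arthur's twisted character identity.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field of characteristic zero.
Tadi\'c \cite{T-GL} built the unitary dual of $\GL_n(F)$ out of Speh representations and their complementary series.
Lapid and M\'inguez \cite{LM} later simplified his proof by exploiting the semisimplicity of unitary induction.

Let $G_n$ be split $\SO_{2n+1}(F)$ or $\Sp_{2n}(F)$.
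The counterparts of the Speh representations are now the members of Arthur's local $A$-packets \cite{Ar}.
They are unitary, and are said to be \emph{of Arthur type}.
Atobe and M\'inguez proved the following converse \cite[Theorems 1.1, 3.1]{AM},
which settles a conjecture of Tadi\'c \cite{T-Arthur} in the form given in \cite{HJLLZ}.
The good parity part $\pi_\good$ of $\pi$ is recalled in Section \ref{sec.classical}.

\begin{thm}[Atobe--M\'inguez]\label{main}
If $\pi$ is an irreducible unitary representation of $G_n$, then $\pi_\good$ is of Arthur type.
In particular, for irreducible representations of good parity,
being unitary and being of Arthur type are equivalent.
\end{thm}

Their proof takes $\pi$ apart by derivatives and rebuilds it step by step,
changing the $A$-parameter along the way.
It relies on M{\oe}glin's construction of $A$-packets in the language of extended multi-segments \cite{At-const},
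on the description of the intersections of $A$-packets \cite{At-set},
on the socle theorem of \cite{At-socle},
and on the formulas for derivatives in \cite{AM-dual}.
The extensions to other classical groups by Chen--Zou \cite{CZ} and Hazeltine--Liu--Lo \cite{HLL2}
take Theorem \ref{main} as an input, and we know of no other proof of it.
\vskip 10pt

The proof given here uses none of these four papers and no statement of \cite{AM}.
It also gives the $A$-parameter in closed form.
Put $\nu = |\det|$.
For a self-dual supercuspidal representation $\rho$ of a general linear group,
let $g_\rho(x,y)$ be the order of the pole at $s=0$ of the standard intertwining operator
\[
\Delta_\rho[y,-x]\nu^s \rtimes \pi \longrightarrow \Delta_\rho[x,-y]\nu^{-s} \rtimes \pi.
\]
Here $\Delta_\rho[y,-x]$ is the essentially square-integrable representation
with support $\rho\nu^y, \dots, \rho\nu^{-x}$, and $g_\rho(-y-1,y) = 0$.
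For $|B| \leq A$, set
\begin{equation}\label{mult}
c_\rho(A,B) = g_\rho(B,A) - g_\rho(B-1,A) - g_\rho(B,A+1) + g_\rho(B-1,A+1).
\end{equation}

\begin{thm}\label{explicit}
Let $\pi$ be an irreducible unitary representation of $G_n$. Then
\[
\psi(\pi) = \bigoplus_{\rho,A,B} \left(\rho \boxtimes S_{A+B+1} \boxtimes S_{A-B+1}\right)^{\oplus c_\rho(A,B)},
\]
where the sum is over the summands of good parity,
is an $A$-parameter, and its packet contains $\pi_\good$.
\end{thm}

We now describe the proof.
An $A$-parameter $\psi$ imposes upper bounds on the Jacquet modules of the members of its packet,
one family for decreasing segments and one for increasing segments.
We call a representation \emph{$\psi$-bounded}
if it obeys these bounds and has the same infinitesimal character as $\psi$.

The first step is that a unitary $\pi$ is $\psi(\pi)$-bounded.
The integers \eqref{mult} are non-negative
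because a product of two linked segments contains the product of their union and their intersection.
The first family of bounds holds by construction,
and the second follows from a norm estimate near the end of a complementary series of a general linear group.

The second step is that boundedness implies membership in the packet.
For a large product $S$ of Speh representations,
some constituent of $S \rtimes \pi_\good$ is of Arthur type simply because of its $L$-parameter.
The end of a complementary series has length two, and so gives a relation between two stable characters.
These relations move the constituent, one step at a time, into $S \rtimes \pi_1$ with $\pi_1 \in \Pi_\psi$.
Finally we cancel $S$.
\vskip 10pt

Several ideas come from earlier work.
Inducing $\pi$ with a Speh representation that a given segment extends to a larger rectangle
is the starting point of \cite{AM},
and a computation close to Lemma \ref{orbit} is made in \cite[Section 3.4]{AM}.
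Adding Speh representations until the $L$-parameter is of Arthur type
is the ``Arthurization'' used by Lo \cite{Lo} in the purely bad parity case.
Lemma \ref{highest} is a variant of the highest derivatives of \cite{J-temp, AM-dual},
and \eqref{mult} is analogous to Chan's highest derivative multisegment \cite{Ch}.
The proof of Lemma \ref{socle} follows Kang--Kashiwara--Kim--Oh \cite{KKKO}; see also \cite{LM-square}.
The first family of bounds in Proposition \ref{packet} is essentially M{\oe}glin's holomorphy theorem \cite{Moe-hol},
for which we include a short proof.
The parameter $\psi(\pi)$ should be compared with the maximal parameter of \cite{HLL1},
although we do not prove that they agree.

\section{Preliminaries}
All representations are smooth, complex and of finite length.
We write $\pi \leq X$ if $\pi$ is a \emph{constituent} of $X$, i.e., an irreducible subquotient.
The trivial representation of $\GL_0(F)$ is called \emph{empty}.

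\subsection{Jacquet modules}
Normalized parabolic induction is denoted by $\times$ and $\rtimes$,
and the cuspidal support of a representation $\sigma$ of $\GL_d(F)$ by $\supp(\sigma)$.
The representations $\sigma \rtimes X$ and $\sigma^\vee \rtimes X$ have the same constituents.

For a representation $X$ of $G_n$, let $\Jac(X)$ be the sum of its semisimplified Jacquet modules
for the standard Levi subgroups $\GL_d(F) \times G_{n-d}$, $0 \leq d \leq n$.
An irreducible $\sigma \otimes \pi_0$ occurring in it is a \emph{term} of $\Jac(X)$,
and $\sigma$ is a \emph{left factor} of $X$, of degree $d$.
Left and right factors of representations of general linear groups are defined in the same way.
Tadi\'c's formula \cite{T-str} reads
\begin{equation}\label{tadic}
\Jac(\sigma \rtimes X) = \sum (\sigma_1 \times \sigma_3^\vee \times \sigma_4) \otimes (\sigma_2 \rtimes \pi_0),
\end{equation}
where $\sigma_1 \otimes \sigma_2 \otimes \sigma_3$ runs over the constituents of the three-block Jacquet modules of $\sigma$,
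and $\sigma_4 \otimes \pi_0$ over the terms of $\Jac(X)$.

We use two standard facts about an irreducible $\pi$.
If $\pi \inj \sigma \rtimes X$, then $\pi \inj \sigma \rtimes \eta$ for some $\eta \leq X$.
If $\sigma$ is a left factor of $\pi$,
then $\pi \inj \sigma' \rtimes \eta$ for some irreducible $\sigma'$ and $\eta$ with $\supp(\sigma') = \supp(\sigma)$.

\subsection{Representations of $\GL_n(F)$}
The letter $\rho$ always denotes a self-dual irreducible supercuspidal representation.
Consider a rectangular array of real numbers
which increase by one along each row and decrease by one down each column.
It defines an essentially Speh representation, whose support consists of the $\rho\nu^z$ with $z$ an entry.
A column from $x$ to $y$ gives $\Delta_\rho[x,y]$, and a row from $x$ to $y$ gives $Z_\rho[x,y]$.
In both cases this is the socle of $\rho\nu^x \times \dots \times \rho\nu^y$.
For $|B| \leq A$ with $A \pm B \in \Z$, we have the self-dual \emph{Speh representation}
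\[
u[A,B]_\rho =
\begin{pmatrix}
B & \cdots & A \\
\vdots & & \vdots \\
-A & \cdots & -B
\end{pmatrix}_\rho.
\]
It is understood to be empty if $|B| = A+1$. We need the following facts.
\begin{itemize}
\item[(G1)]
The representation of an array is the socle of the product of its columns from left to right.
It occurs once in this product, and is the unique irreducible quotient of the product in the reverse order.
The same holds for the rows from top to bottom \cite{Z, T-GL}.
\item[(G2)]
The supports of its left factors are given by the Young diagrams in the upper left corner of the array \cite{KL}.
\item[(G3)]
If two arrays have the same upper left entry, then the product of their representations is irreducible
\cite[Theorem 1.1]{T-irr}.
\item[(G4)]
Products of Speh representations are irreducible and unitary.
So is $u\nu^t \times u\nu^{-t}$ for $u = u[A,B]_\rho$ and $0 \leq t < \half$ \cite{Ber, T-GL}.
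For $t = \half$ this representation has length two, with constituents
$u[A+\half, B \mp \half]_\rho \times u[A-\half, B \pm \half]_\rho$ \cite{T-ends, LM-det}.
\end{itemize}

If $\lambda$ is a multi-set of supercuspidal representations,
let $a_y(\lambda)$ be the multiplicity of $\rho\nu^y$ in $\lambda$ minus that of $\rho\nu^{y+1}$.
We suppress $\rho$ from this notation.
Define a biadditive pairing on such multi-sets by letting $(\rho_1,\rho_2)$ be $2$ if $\rho_1 \cong \rho_2$,
$-1$ if $\rho_1 \cong \rho_2\nu^{\pm1}$, and $0$ otherwise, for arbitrary supercuspidal $\rho_1, \rho_2$.
We apply both notations to representations through their supports.
For $y \geq 0$ in $A+\Z$, the number $a_y(u[A,B]_\rho)$ is $1$ if $|B| \leq y \leq A$, and $0$ otherwise.
It follows that for $A' \in A+\Z$,
\begin{equation}\label{pairing}
(u[A,B]_\rho, u[A',B']_\rho) = 2\,\#\{y \in A+\Z \mid \max(|B|,|B'|) \leq y \leq \min(A,A')\}.
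\end{equation}

\subsection{Representations of classical groups}\label{sec.classical}
Let $S_a$ be the irreducible representation of $\SL_2(\C)$ of dimension $a$.
A supercuspidal representation is \emph{good} if it is of the form $\rho\nu^z$ with $z \in \half\Z$,
where $\rho \boxtimes S_{2|z|+1}$ is of the same type, symplectic or orthogonal, as the dual group of $G_n$.
All others are \emph{bad}.

For an irreducible representation $\pi$ of $G_n$, let $\phi_\pi$ be its $L$-parameter \cite{Ar}.
Let $\lambda(\pi)$ be the support of the representation of the general linear group with parameter $\phi_\pi$,
and put $a_y(\pi) = a_y(\lambda(\pi))$.
Then $\pi$ is \emph{of good parity} if all members of $\lambda(\pi)$ are good.
In general, $\pi_\good$ is obtained by deleting the summands of $\phi_\pi$ with bad support
and keeping the character of the component group.
By the Langlands classification, $\pi \inj \sigma \rtimes \pi_\good$ for an irreducible $\sigma$ with bad support.
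For irreducible $\sigma$ and $\pi$ we have:
\begin{itemize}
\item[(L1)]
If $\xi \leq \sigma \rtimes \pi$, then $\lambda(\xi) = \supp(\sigma) + \lambda(\pi) + \supp(\sigma^\vee)$ \cite{X, Mou}.
\item[(L2)]
Some $\xi \leq \sigma \rtimes \pi$ has $\phi_\xi = \phi_\sigma \oplus \phi_\pi \oplus \phi_\sigma^\vee$.
\end{itemize}
To see (L2), expand $\sigma$ and $\pi$ in standard modules.
The product of the leading terms is a sum of standard modules with the required parameter.
All other terms have exponents of smaller Euclidean norm, so they have no constituent with this parameter.

A \emph{block} is $[A,B]_\rho = \rho \boxtimes S_{A+B+1} \boxtimes S_{A-B+1}$ with $\rho\nu^A$ good.
By a \emph{parameter} we mean a finite sum $\psi$ of blocks,
and by a \emph{virtual parameter} a finite $\Z$-linear combination of blocks.
Let $\tau_\psi$ be the product of the $u[A,B]_\rho$ over the blocks of $\psi$,
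let $\phi_\psi$ be its $L$-parameter, and put $a_y(\psi) = a_y(\tau_\psi)$.
The $A$-parameters of good parity for $G_n$ are the parameters of the appropriate dimension with trivial determinant.
These two conditions depend only on $\supp(\tau_\psi)$.

For such an $A$-parameter, Arthur \cite[Theorem 2.2.1]{Ar} defines a finite multi-set $\Pi_\psi$
of irreducible unitary representations.
A signed sum $\Theta_\psi$ of its members is the unique stable virtual representation
whose twisted endoscopic transfer is the twisted character of $\tau_\psi$.
We write $\pi \in \Theta_\psi$ if $\pi$ has a nonzero coefficient in $\Theta_\psi$.
This implies $\pi \in \Pi_\psi$.
We use the following three properties.
\begin{itemize}
\item[(A1)]
If $\phi_\pi = \phi_\psi$, then $\pi \in \Theta_\psi$.
If $\pi \in \Theta_\psi$, then $\lambda(\pi) = \supp(\tau_\psi)$.
\item[(A2)]
Let $\sigma$ be irreducible.
If $\sigma \times \tau_\psi \times \sigma^\vee$ is multiplicity free with constituents
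$\tau_{\psi_1}, \dots, \tau_{\psi_r}$ for parameters $\psi_i$,
then $\sigma \rtimes \Theta_\psi = \sum_i \pm\Theta_{\psi_i}$.
\item[(A3)]
If $\sigma \otimes \pi_0$ has a nonzero coefficient in $\Jac(\Theta_\psi)$, then $\sigma$ is a left factor of $\tau_\psi$.
\end{itemize}
Property (A1) comes from the expansion of $\Theta_\psi$ in stable standard characters
\cite[Section 2.2 and proof of Proposition 7.4.1]{Ar}.
The other two express the compatibility of the twisted transfer with induction and with Jacquet modules;
see \cite{MW} and \cite[Section 6, Appendix C]{X}.

We call $\pi$ \emph{quasi-unitary} if it is the good parity part of an irreducible unitary representation.
The next lemma is a simple case of Jantzen's decomposition \cite{J-supp}.

\begin{lem}\label{quasi}
Let $\pi$ be quasi-unitary, and let $S = \tau_\chi$ for a parameter $\chi$.
Then every constituent of $S \rtimes \pi$ is quasi-unitary and embeds in $S \rtimes \pi$.
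\end{lem}
\begin{proof}
Let $\xi$ be irreducible, and let $\sigma \otimes \eta$ be a term of $\Jac(\xi)$
such that $\sigma$ has bad support and $\eta$ is of good parity.
Then $\eta = \xi_\good$.
Indeed, apply \eqref{tadic} to $\xi \inj \sigma' \rtimes \xi_\good$;
by (L1), both $\sigma_4$ and $\sigma_2$ must be empty.

Now write $\tilde\pi \inj \sigma \rtimes \pi$ with $\tilde\pi$ unitary and $\sigma$ irreducible with bad support.
Let $\eta \leq S \rtimes \pi$.
By \eqref{tadic}, $\sigma \otimes \eta$ is a term of $\Jac(\xi)$ for some $\xi \leq S \rtimes \tilde\pi$,
so $\eta = \xi_\good$.
As $S \rtimes \tilde\pi$ is unitary, $\xi$ is unitary and
\[
\xi \inj S \rtimes \tilde\pi \inj S \times \sigma \rtimes \pi \cong \sigma \rtimes (S \rtimes \pi).
\]
By Frobenius reciprocity, $\sigma \otimes \eta'$ is a term of $\Jac(\xi)$
for some irreducible $\eta' \subset S \rtimes \pi$. Then $\eta' = \xi_\good = \eta$.
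\end{proof}

\subsection{Intertwining operators}
We refer to \cite[Section IV]{W} for the unnormalized intertwining operators
\[
J(\tau,\sigma) \colon \tau \times \sigma \to \sigma \times \tau,
\qquad
M(\tau,X) \colon \tau \rtimes X \to \tau^\theta \rtimes X.
\]
Here $\theta$ is the pinned outer automorphism.
Thus $(\tau \times \sigma)^\theta = \sigma^\theta \times \tau^\theta$,
and we identify $\tau^\theta$ with $\tau^\vee$ if $\tau$ is irreducible.
The operators are functorial in both arguments.
They are meromorphic in unramified twists of the data,
all twists being realized on one space by restriction to a maximal compact subgroup.
We use the same symbols for operators induced from them, and we ignore nonzero constants. Then
\begin{align}
M(\tau, \sigma \rtimes X) &= J(\sigma,\tau^\theta) \circ M(\tau,X) \circ J(\tau,\sigma), \label{f1}\\
M(\sigma \times \tau, X) &= M(\sigma,X) \circ J(\sigma,\tau^\theta) \circ M(\tau,X), \label{f2}\\
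M(\sigma,X) \circ M(\tau,\sigma \rtimes X) &= M(\sigma \times \tau,X) \circ J(\tau,\sigma), \label{f3}
\end{align}
the last identity being a consequence of the first two.

The \emph{order} of a meromorphic family $A(s)$ is the least integer $k$ such that $s^kA(s)$ is holomorphic at $0$.
The value of $s^kA(s)$ at $0$ is the \emph{leading term}.
We call $A(s)$ \emph{clean} if its leading term is invertible.
Let $o(\tau,\sigma)$ and $o(\tau,X)$ be the orders of $J(\tau\nu^s,\sigma)$ and $M(\tau\nu^s,X)$,
and let $K(\tau,X)$ be the leading term of the latter.
These orders are non-negative, and they do not increase on passing to subquotients.

Let $\tau$, $\sigma$ and $\pi$ be irreducible.
\begin{itemize}
\item[(I1)]
If $o(\tau,\sigma) > 0$, then a non-empty left factor of $\tau$ has the same support as a right factor of $\sigma$.
If $o(\tau,\pi) > 0$, then $\tau^\vee \otimes \pi$ occurs in a summand of \eqref{tadic} for $\tau \rtimes \pi$
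with $\sigma_3 \neq \tau$.
Indeed, in the presence of a pole, the leading term followed by evaluation at $1$
kills the functions supported in the open cell.
It is therefore nonzero on another layer of the Jacquet module.

\item[(I2)]
The composite $J(\sigma,\tau\nu^s) J(\tau\nu^s,\sigma)$ is a scalar of order $(\tau,\sigma)$ \cite{Sh}.
If $\tau \times \sigma$ is irreducible, then both factors are clean,
and so $o(\tau,\sigma) + o(\sigma,\tau) = (\tau,\sigma)$.

\item[(I3)]
The composite $M(\tau^\theta\nu^{-s},\pi) M(\tau\nu^s,\pi)$ is a scalar $j(\tau\nu^s,\pi)$.
Its order $m(\tau,\pi) = m(\tau^\vee,\pi)$ depends only on $\pi$ and $\supp(\tau)$.
This also holds for products of irreducible representations, and
\[
m(\sigma \times \tau,\pi) = m(\sigma,\pi) + m(\tau,\pi) + (\sigma,\tau^\vee).
\]

\item[(I4)]
If $\tau$ and $\pi$ are unitary and $s$ is imaginary, then the two factors in (I3) are adjoint.
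Hence $M(\tau\nu^s,\pi)$ multiplies norms by $|j(\tau\nu^s,\pi)|^{1/2}$,
and it is clean of order $\half m(\tau,\pi)$.
Likewise $J(\tau\nu^s,\sigma)$ is clean of order $\half(\tau,\sigma)$ if $\tau$ and $\sigma$ are unitary.

\item[(I5)]
If $\rho\nu^y$ is good, $y \geq 0$ and $\delta = \Delta_\rho[y,-y]$, then $m(\delta,\pi) = 2a_y(\pi)$.
\end{itemize}
Let us justify (I5).
By \cite[Proposition 2.3.1]{Ar} for tempered $\pi$, and by \eqref{f1} in general,
\[
j(\delta\nu^s,\pi)^{-1} = \prod_{\pm} \gamma(\pm s, \phi_\delta \otimes \phi_\pi)\, \gamma(\pm 2s, R \circ \phi_\delta)
\]
up to a unit, where $R = \wedge^2$ for $\Sp_{2n}$ and $R = \mathrm{Sym}^2$ for $\SO_{2n+1}$.
Since $\rho\nu^y$ is good, $R \circ \phi_\delta$ has no invariants,
and the second factor is finite and nonzero at $s=0$.
The first factor is a product over $\lambda(\pi)$.
Each $\rho\nu^{-y}$ contributes a simple zero, each $\rho\nu^{y+1}$ a simple pole, and nothing else contributes.

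\subsection{Geometric Lemma}
Formulas \eqref{f1} and \eqref{f2} bound orders from above.
Lower bounds will come from a single orbit in the Geometric Lemma.

Let $\tau$ and $\sigma$ be irreducible of degrees $d$ and $d'$, and let $X$ be a representation of $G_n$.
We view $f \in \tau \rtimes (\sigma \rtimes X)$ as a function on $G_{n+d+d'}$ with values in $\tau \otimes (\sigma \rtimes X)$.
Its support is a compact open set of isotropic $d$-planes.
Let $L_i$ be the standard isotropic $i$-plane,
and let $\Omega$ be the set of isotropic $d$-planes meeting $L_{d'}$ trivially.
We call $f$ \emph{transverse} if its support lies in $\Omega$, and we then put
\[
\Lambda(f) = (J(\tau,\sigma)f)(1) \in \sigma \otimes (\tau \rtimes X).
\]

\begin{lem}\label{orbit}
\begin{enumerate}
\item
On transverse functions, $\Lambda$ is holomorphic in all twisting parameters, even where $J$ has a pole.
\item
Let $V \subset \sigma \rtimes X$ be a subrepresentation
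which lies in $\sigma \rtimes X'$ for no proper subrepresentation $X'$ of $X$.
Then $\Lambda$ maps the transverse functions in $\tau \rtimes V$ onto $\sigma \otimes (\tau \rtimes X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The value of $\Lambda(f)$ at $h \in G_{n+d}$ is an integral of $f$
over the set of complements of $L_{d'}$ in $h^{-1}L_{d+d'}$.
This set is closed in $\Omega$, so the integral is a finite sum. This proves (1).

The union of these sets is $\{L \in \Omega \mid L \perp L_{d'}\}$.
It is a single orbit of the stabilizer of $L_{d'}$, and it is closed in $\Omega$.
Hence every compactly supported section over it extends to a transverse function.
By \cite[Theorem 5.2]{BZ}, our integral maps these sections
onto the representation induced from $\tau$ and the Jacquet module of $V$.
The map $\Lambda$ is obtained by composing with the evaluation $V \to \sigma \otimes X$ at $1$.
The image of the evaluation has the form $\sigma \otimes X'$, and then $V \subset \sigma \rtimes X'$.
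Thus $X' = X$, which proves (2).
\end{proof}

\begin{cor}\label{lower}
Let $\sigma, \tau, \tau_1, \tau_2$ and $\pi$ be irreducible.
\begin{enumerate}
\item
If $\sigma \times \tau^\vee$ is irreducible and $0 \neq V \subset \sigma \rtimes \pi$,
then $o(\tau,V) \geq o(\tau,\pi) + o(\sigma,\tau^\vee)$.
\item
We have $o(\tau_1 \times \tau_2,\pi) \geq k_1+k_2$, where $k_i = o(\tau_i,\pi)$.
\item
More generally, let $X_s$ be a family induced from unramified twists of fixed data, with $\pi \subset X_0$.
Let $\zeta_1, \zeta_2 \in \C^\times$ with $\zeta_1+\zeta_2 \neq 0$.
Suppose that $A_i(s) = (\zeta_is)^{k_i} M(\tau_i\nu^{\zeta_is},X_s)$ is holomorphic at $0$,
and that $A_i(0)$ restricts to $K(\tau_i,\pi)$.
Then $M(\tau_1\nu^{\zeta_1s} \times \tau_2\nu^{\zeta_2s},X_s)$ has order at least $k_1+k_2$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The factor $J(\sigma,\tau^\vee\nu^{-s})$ in \eqref{f1} is clean.
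Apply the other two factors to a transverse $f \in \tau \rtimes V$ and evaluate at $1$.
The result is $M(\tau\nu^s,\pi)\Lambda(f)$.
By Lemma \ref{orbit}, it has order $o(\tau,\pi)$ for a suitable $f$.

(2) is a special case of (3).
For (3), let $f \in \tau_1 \rtimes (\tau_2 \rtimes \pi)$ be transverse.
The operator $A_2(s)$ acts on the values of $f$, so $A_2(s)f$ is transverse.
Apply $s^{k_1+k_2}$ times our operator to $f$ and evaluate at $1$.
By \eqref{f2}, we get $A_1(s)\Lambda(A_2(s)f)$, which is holomorphic at $0$.
As $f$ varies, $A_2(0)f$ runs over all transverse functions in $\tau_1 \rtimes V$,
where $V \neq 0$ is the image of $K(\tau_2,\pi)$.
By Lemma \ref{orbit}, the value at $s=0$ is nonzero for some $f$.
\end{proof}

\section{Main Theorem}

\subsection{Statement}\label{sec.statement}
A \emph{site} is a triple $p = (\rho,x,y)$ such that $\rho\nu^x$ and $\rho\nu^y$ are good and $-y \leq x < y$.
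We attach to it the representations $T^\pm = u[y-\half,x+\half]_\rho\,\nu^{\pm1/2}$ and
\begin{align*}
\tau^+ &= \Delta_\rho[y,-x], & S^+ &= u[y-1,x+1]_\rho, & U^+ &= u[y,x]_\rho, \\
\tau^- &= Z_\rho[-y,-x-1], & S^- &= u[y-1,x]_\rho, & U^- &= u[y,x+1]_\rho.
\end{align*}
We add the subscript $p$ when necessary. Note that $T^- = (T^+)^\vee$.
Splitting off a column for the upper sign, and a row for the lower sign, we get from (G1) that
\begin{equation}\label{emb}
T^\pm \inj S^\pm \times \tau^\pm, \qquad
T^\mp \inj (\tau^\pm)^\vee \times S^\pm, \qquad
U^\pm \inj (\tau^\pm)^\vee \times T^\pm.
\end{equation}
By (G3) and duality,
\begin{equation}\label{irr}
S^\mp \times (\tau^\pm)^\vee \quad\text{and}\quad S^\mp \times \tau^\pm \quad\text{are irreducible.}
\end{equation}

Let $X$ be a representation of $G_n$ or of $\GL_n(F)$.
We define $k^\pm(X) = k_p^\pm(X)$ to be the largest multiplicity of $\rho\nu^{\mp y}$
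in the support of a left factor of $X$,
among the left factors supported in the set $\supp((\tau^\pm)^\vee)$.
So the allowed exponents are $-y, \dots, x$ for $k^+$, and $x+1, \dots, y$ for $k^-$.
These numbers are additive for $\times$, and \eqref{tadic} gives
\begin{equation}\label{subadd}
k^\pm(X) \leq k^\pm(\sigma \rtimes X) \leq k^\pm(\sigma) + k^\pm(\sigma^\vee) + k^\pm(X).
\end{equation}
For a parameter $\psi$, put $k_p^\pm(\psi) = k_p^\pm(\tau_\psi)$.
The smallest and the largest entry of a Young diagram in (G2) each occur only once. Therefore
\begin{equation}\label{count}
\begin{aligned}
k_p^+(\psi) &= \#\{\text{blocks $[A,B]_\rho$ of $\psi$} \mid A \geq y,\ -y \leq B \leq x\}, \\
k_p^-(\psi) &= \#\{\text{blocks $[A,B]_\rho$ of $\psi$} \mid A \geq y,\ x < B \leq y\}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{sum}
k_p^+(\psi) + k_p^-(\psi) = a_y(\psi).
\end{equation}
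We extend $k_p^\pm(\psi)$, $a_y(\psi)$ and $\phi_\psi$ additively to virtual parameters.

\begin{defi}
Let $\psi$ be a parameter.
An irreducible representation $\pi$ of $G_n$ is \emph{$\psi$-bounded} if
$a_y(\pi) = a_y(\psi)$ for all good $\rho\nu^y$ with $y \geq 0$,
and $k_p^\pm(\pi) \leq k_p^\pm(\psi)$ for all sites $p$ and both signs.
\end{defi}

If $\pi$ is $\psi$-bounded and $\chi$ is a parameter,
then every constituent of $\tau_\chi \rtimes \pi$ is $(\psi+2\chi)$-bounded, by \eqref{subadd} and (L1).

Theorem \ref{explicit}, and with it Theorem \ref{main}, is the conjunction of the next two theorems.

\begin{thm}\label{existence}
Let $\pi$ be irreducible and unitary.
Then the integers \eqref{mult} attached to blocks are non-negative and almost all zero,
and $\pi_\good$ is $\psi(\pi)$-bounded.
\end{thm}

\begin{thm}\label{membership}
Let $\pi$ be a quasi-unitary representation of $G_n$ which is $\psi$-bounded for a parameter $\psi$.
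Then $\psi$ is an $A$-parameter for $G_n$, and $\pi \in \Pi_\psi$.
\end{thm}

They are proved in Sections \ref{sec.existence} and \ref{sec.membership}, respectively.

\subsection{Derivatives and socles}
Fix a site and a sign.
Write $\tau = \tau^\pm$, $k = k^\pm$, $e = \rho\nu^{\mp y}$ and $I = \supp(\tau^\vee)$.
Every non-empty left factor of $\tau$ has $e^\vee$ in its support, and $e^\vee \notin I$.

A \emph{tail} is a non-empty right factor of $\tau^\vee$.
It is $\Delta_\rho[z,-y]$ with $z \leq x$ for the upper sign, and $Z_\rho[z,y]$ with $z > x$ for the lower sign.
Products of tails are irreducible, since the segments are unlinked \cite{Z}.
Among the terms of $\Jac(X)$ that realize the maximum $k(X)$,
we call \emph{minimal} those whose left factor has the least degree.

\begin{lem}\label{highest}
Let $\sigma$ be a product of $r$ tails, and let $\pi_0$ be irreducible with $k(\pi_0) = 0$.
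Then $\pi = \soc(\sigma \rtimes \pi_0)$ is irreducible, $k(\pi) = r$,
and $\sigma \otimes \pi_0$ is the only minimal term of $\Jac(\pi)$.
Every irreducible $\pi$ arises in this way.
\end{lem}
\begin{proof}
Consider a summand of \eqref{tadic} for $\sigma \rtimes \pi_0$ whose left part is supported in $I$.
Neither $\sigma_3^\vee$ nor $\sigma_4$ involves $e$.
So $e$ occurs at most $r$ times, and exactly $r$ times only if $\sigma_1 = \sigma$.
Thus $\sigma \otimes \pi_0$ is the only minimal term, and it has multiplicity one.
By Frobenius reciprocity it occurs in every irreducible subrepresentation.
This gives the first assertion.

Given $\pi$, choose $\pi \inj \sigma \rtimes \pi_0$
with $\pi_0$ irreducible and $\sigma$ a product of as many tails as possible.
Suppose that $k(\pi_0) > 0$.
Then $\pi_0 \inj \sigma' \rtimes \eta$, where $\sigma'$ is irreducible, is supported in $I$ and involves $e$.
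Use the Langlands classification of $\sigma'$ for the upper sign, and the Zelevinsky classification for the lower sign.
As $e$ is an endpoint of $I$, a segment containing $e$ can be placed first.
So $\sigma' \inj t \times \sigma''$ for a tail $t$, which contradicts the choice of $\sigma$.
\end{proof}

\begin{prop}\label{packet}
If $\psi$ is an $A$-parameter of good parity and $\pi \in \Theta_\psi$, then $\pi$ is $\psi$-bounded.
\end{prop}
\begin{proof}
By (A1), it suffices to show that $r = \max_{\pi \in \Theta_\psi} k(\pi)$ is at most $k(\psi)$.
Among the $\pi \in \Theta_\psi$ with $k(\pi) = r$,
choose one whose minimal term $\sigma \otimes \pi_0$ has $\sigma$ of least degree.
If $\sigma \otimes \pi_0$ is a term of $\Jac(\pi')$ with $\pi' \in \Theta_\psi$, then it is minimal there,
and so $\pi' = \pi$ by Lemma \ref{highest}.
Hence it does not cancel in $\Jac(\Theta_\psi)$.
By (A3), $\sigma$ is a left factor of $\tau_\psi$, and $r \leq k(\psi)$.
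\end{proof}

\begin{lem}\label{poles}
For every irreducible $\pi$, we have $o(\tau,\pi) = k(\pi)$.
\end{lem}
\begin{proof}
Write $\pi \inj \sigma \rtimes \pi_0$ as in Lemma \ref{highest}.
Since $e^\vee \notin I$, (I1) gives $o(\tau,\sigma) = 0$.
It also gives $o(\tau,\pi_0) = 0$.
Indeed, in a summand as in (I1), $\sigma_1$ must be empty, and $\sigma_3^\vee$ does not involve $e$.
So $\sigma_4$ would involve $e$ and be supported in $I$, whereas $k(\pi_0) = 0$.
Now \eqref{f1} and Corollary \ref{lower} (1) show that $o(\tau,\pi) = o(\sigma,\tau^\vee)$.

By (I2), this is the sum of the $o(t,\tau^\vee)$ over the $k(\pi)$ tails $t$ in $\sigma$.
If $t = \tau^\vee$, then $(t,t) = 2$.
Otherwise $(t,\tau^\vee) = 1$, and $o(\tau^\vee,t) = 0$ by (I1).
In both cases $o(t,\tau^\vee) = 1$.
\end{proof}

\begin{lem}\label{socle}
Let $\pi$ be irreducible, and put $\pi^\sharp = \soc(\tau^\vee \rtimes \pi)$.
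\begin{enumerate}
\item $\pi^\sharp$ is irreducible, it determines $\pi$, and $k(\pi^\sharp) = k(\pi)+1$.
\item The image of $K(\tau,\pi)$ is $\pi^\sharp$.
\item If $\xi \leq \tau^\vee \rtimes \pi$ and $k(\xi) > k(\pi)$, then $\xi = \pi^\sharp$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\pi$ corresponds to $(\sigma,\pi_0)$ in Lemma \ref{highest},
then $\pi^\sharp$ corresponds to $(\tau^\vee \times \sigma,\pi_0)$. This proves (1).

The operator $J(\tau\nu^s,\tau^\vee)$ is holomorphic at $0$.
The operator $J(\tau^\vee,\tau^\vee\nu^{-s})$ has a simple pole,
with scalar residue because $\tau^\vee \times \tau^\vee$ is irreducible.
By \eqref{f1}, the value of $s^{k(\pi)+1}M(\tau\nu^s,\tau^\vee \rtimes \pi)$ at $0$ is therefore
\[
\Phi = K(\tau,\pi) \circ J(\tau,\tau^\vee) \colon
\tau \rtimes (\tau^\vee \rtimes \pi) \to \tau^\vee \rtimes (\tau^\vee \rtimes \pi).
\]
By functoriality, $\Phi$ maps $\tau \rtimes \pi^\sharp$ into $\tau^\vee \rtimes \pi^\sharp$.
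Thus $K(\tau,\pi)\Lambda(f) \in \tau^\vee \otimes \pi^\sharp$ for all transverse $f \in \tau \rtimes \pi^\sharp$,
and Lemma \ref{orbit} gives (2).
Consequently the whole image of $\Phi$ lies in $\tau^\vee \rtimes \pi^\sharp$.
This means that $o(\tau,Y) \leq k(\pi)$ for $Y = (\tau^\vee \rtimes \pi)/\pi^\sharp$.
Now (3) follows from Lemma \ref{poles}.
\end{proof}

\subsection{A key inequality}\label{sec.key}
In this subsection, $\pi$ is irreducible and unitary, and $p = (\rho,x,y)$ is a site.

\begin{prop}\label{key}
We have $k^+(\pi) + k^-(\pi) \leq a_y(\pi)$.
\end{prop}

We first collect some computations, which will be used again in Section \ref{sec.ends}.

\begin{lem}\label{prep}
\begin{enumerate}
\item
For $\tau \in \{\tau^+,\tau^-\}$ and $S \in \{S^+,S^-\}$, we have $o(\tau,S) = o(S,\tau^\vee) = 0$.
The image of $J(\tau^\pm,S^\pm)$ is $T^\pm$.
\item
Let $\Sigma_s$ be a product of representations $S\nu^{\zeta's}$ with $S \in \{S^+,S^-\}$ and various $\zeta' \in \C$.
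Then $k^\pm(\Sigma_0 \rtimes \pi) = k^\pm(\pi)$.
For $\zeta \neq 0$, the operator
\[
(\zeta s)^{k^\pm(\pi)} M(\tau^\pm\nu^{\zeta s},\Sigma_s \rtimes \pi)
\]
is holomorphic at $0$.
For an irreducible summand $\eta$ of $\Sigma_0 \rtimes \pi$,
its value at $0$ restricts to $K(\tau^\pm,\eta)$ if $k^\pm(\eta) = k^\pm(\pi)$, and to zero otherwise.
\item
We have
\begin{align*}
m(T^+ \times T^-,\pi) &= m(S^+ \times S^-,\pi) + 2a_y(\pi), \\
m(T^+,\pi) &= o(S^+,\pi) + o(S^-,\pi) + a_y(\pi) - 1.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
The supports of $S^+$ and $S^-$ contain neither $\rho\nu^y$ nor $\rho\nu^{-y}$.
So (1) follows from (I1) and (G1), and the first claim of (2) from \eqref{subadd}.
Factor the operator in (2) by \eqref{f1}.
By (1) and Lemma \ref{poles}, it is holomorphic at $0$,
and its value there is unchanged if $\Sigma_s$ is replaced by $\Sigma_0$.
Lemma \ref{poles} for $\eta$ gives the rest of (2).

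The support of $T^+ \times T^-$ is that of $S^+ \times S^- \times \delta$, where $\delta = u[y,y]_\rho$.
By \eqref{pairing}, we have $(S^\pm,\delta) = 0$.
So the first formula in (3) follows from (I3) and (I5).
By (I3) and (I4), it can be rewritten as
\[
2m(T^+,\pi) + (T^+,T^+) = 2o(S^+,\pi) + 2o(S^-,\pi) + (S^+,S^-) + 2a_y(\pi).
\]
Finally, \eqref{pairing} gives $(T^+,T^+) = 2y+1-|2x+1| = (S^+,S^-)+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\zeta_\pm = \sqrt{-1} \mp 1$ and
\[
D_s = \tau^+\nu^{\zeta_+s} \times \tau^-\nu^{\zeta_-s}, \quad
\Sigma_s = S^+\nu^{\zeta_+s} \times S^-\nu^{\zeta_-s}, \quad
C_s = T^+\nu^{\zeta_+s} \times T^-\nu^{\zeta_-s}.
\]
Let $\omega$ be the order of $M(D_s,\Sigma_s \rtimes \pi)$.
We show that $k^+(\pi) + k^-(\pi) \leq \omega \leq a_y(\pi)$.
\vskip 5pt

\emph{Step 1: the lower bound.}
Choose an irreducible summand $\eta'$ of $S^- \rtimes \pi$ with $k^-(\eta') = k^-(\pi)$.
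By \eqref{irr}, Corollary \ref{lower} (1) and Lemma \ref{poles}, it also has $k^+(\eta') = k^+(\pi)$.
Repeating this with the signs exchanged,
we find a summand $\eta$ of $S^+ \rtimes \eta' \subset \Sigma_0 \rtimes \pi$ with $k^\pm(\eta) = k^\pm(\pi)$ for both signs.
By Lemma \ref{prep} (2), Corollary \ref{lower} (3) applies to $\eta$ and $X_s = \Sigma_s \rtimes \pi$.
Hence $\omega \geq k^+(\pi) + k^-(\pi)$.
\vskip 5pt

\emph{Step 2: passage to $C_s$.}
By \eqref{f3},
\[
M(\Sigma_s,\pi) \circ M(D_s,\Sigma_s \rtimes \pi) = M(\Sigma_s \times D_s,\pi) \circ J(D_s,\Sigma_s).
\]
By \eqref{f2} and (I4), $M(\Sigma_s,\pi)$ is clean of order $r = \half m(S^+ \times S^-,\pi)$.
So the left side has order $r+\omega$.
With the twists omitted, $J(D_s,\Sigma_s)$ is the composite
\begin{align*}
\tau^+ \times \tau^- \times S^+ \times S^-
&\to \tau^+ \times S^+ \times \tau^- \times S^- \\
&\to S^+ \times \tau^+ \times S^- \times \tau^-
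\to S^+ \times S^- \times \tau^+ \times \tau^-.
\end{align*}
By Lemma \ref{prep} (1), these maps are holomorphic at $0$.
The middle one does not depend on $s$, and its image is $C_s$.
By functoriality, the right side is $M(C_s,\pi)$ composed on both sides with holomorphic operators.
Hence $M(C_s,\pi)$ has order at least $r+\omega$.
\vskip 5pt

\emph{Step 3: a norm estimate.}
Let $s > 0$ be small.
Then $C_s$ is the twist of a complementary series as in (G4), with $t = \half - s$, by a unitary character.
So it is irreducible and unitary.
Its hermitian dual is the target of $J(T^+\nu^{\zeta_+s},T^-\nu^{\zeta_-s})$.
By \eqref{emb}, this operator is a restriction of a composite of four operators, attached to the pairs
\[
(\tau^+,S^-), \quad (S^+,S^-), \quad (\tau^+,\tau^-), \quad (S^+,\tau^-).
\]
All but the third are clean, by \eqref{irr} and (G4).
The supports of $\tau^+$ and $\tau^-$ are disjoint and adjacent, so their pairing is $-1$.
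By (I1) and (I2), the third operator is holomorphic at $0$ and its inverse has a simple pole.
Thus, after multiplying by a power of $s$,
we obtain an isomorphism $N(s)$ from $C_s$ to its hermitian dual
such that $N(s)$ and $sN(s)^{-1}$ are holomorphic at $0$.

A multiple of $N(s)$ by a number of modulus one defines an invariant norm $\|\cdot\|_s$ on $C_s$.
On the finite-dimensional space of vectors fixed by a given small compact open subgroup, we get
\[
c^{-1}s\,\|v\|^2 \leq \|v\|_s^2 \leq c\,\|v\|^2,
\]
where the norm $\|\cdot\|$ and the constant $c$ do not depend on $s$.
The same inequalities then hold for $C_s \rtimes \pi$ and $C_s^\theta \rtimes \pi$.

By (I4), $M(C_s,\pi)$ multiplies the invariant norms by $|j(C_s,\pi)|^{1/2}$.
By \eqref{f2}, $j(C_s,\pi)$ is a product of meromorphic functions of $\zeta_+s$, of $\zeta_-s$ and of $(\zeta_++\zeta_-)s$.
So its order is $m(T^+ \times T^-,\pi) = 2r+2a_y(\pi)$.
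Therefore every matrix coefficient of $M(C_s,\pi)$ is $O(s^{-r-a_y(\pi)-1/2})$ as $s \to 0^+$.
Since its order is an integer, $M(C_s,\pi)$ has order at most $r+a_y(\pi)$.
With Step 2, this gives $\omega \leq a_y(\pi)$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}\label{sec.existence}
We begin with a remark on a virtual parameter $\psi$.
Put $g_\rho^\psi(x,y) = k^+_{(\rho,x,y)}(\psi)$ for $-y \leq x < y$,
and put $g_\rho^\psi(y,y) = a_y(\psi)$ and $g_\rho^\psi(-y-1,y) = 0$.
By \eqref{count}, for $|x| \leq y$,
the difference $g_\rho^\psi(x,y) - g_\rho^\psi(x-1,y)$ counts the blocks $[A,x]_\rho$ of $\psi$ with $A \geq y$.
We deduce the following.
\begin{itemize}
\item[$(\ast)$]
The map $\psi \mapsto g^\psi$ is a bijection from virtual parameters
to finitely supported integer-valued functions of the triples $(\rho,x,y)$
with $\rho\nu^x$ and $\rho\nu^y$ good and $|x| \leq y$.
Its inverse is given by \eqref{mult}.
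\end{itemize}

Now let $\pi$ be unitary, so that $g_\rho(x,y) = o(\Delta_\rho[y,-x],\pi)$.
This equals $k^+_{(\rho,x,y)}(\pi)$ for $x<y$ by Lemma \ref{poles},
and $a_y(\pi)$ for $x=y$ by (I4) and (I5).
In particular it is finitely supported.
By $(\ast)$, $\psi = \psi(\pi)$ is the virtual parameter with $a_y(\psi) = a_y(\pi)$ and $k_p^+(\psi) = k_p^+(\pi)$ throughout.
Proposition \ref{key} and \eqref{sum} give $k_p^-(\pi) \leq k_p^-(\psi)$.

Next we show that $c_\rho(A,B) \geq 0$. Put
\begin{align*}
\Delta_1 &= \Delta_\rho[A+1,-B+1], & \Delta_2 &= \Delta_\rho[A,-B], \\
\Delta_3 &= \Delta_\rho[A+1,-B], & \Delta_4 &= \Delta_\rho[A,-B+1].
\end{align*}
Then $\Delta_3 \times \Delta_4 \leq \Delta_1 \times \Delta_2$ by \cite{Z}.
Moreover $o(\Delta_1,\Delta_2^\vee) = 0$ by (I1), because $\rho\nu^{A+1} \notin \supp(\Delta_2^\vee)$.
By Corollary \ref{lower} (2) and \eqref{f2},
\[
o(\Delta_3,\pi) + o(\Delta_4,\pi) \leq o(\Delta_3 \times \Delta_4,\pi)
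\leq o(\Delta_1 \times \Delta_2,\pi) \leq o(\Delta_1,\pi) + o(\Delta_2,\pi).
\]
This is the desired inequality. So $\psi$ is a parameter, and $\pi$ is $\psi$-bounded.

It remains to pass to $\pi_\good$, which has the same numbers $a_y$ as $\pi$.
Write $\pi \inj \sigma' \rtimes \pi_\good$ with $\sigma'$ of bad support,
and $\pi_\good \inj \sigma \rtimes \pi_0$ as in Lemma \ref{highest}.
Since $\sigma' \times \sigma \cong \sigma \times \sigma'$, the representation $\sigma$ is a left factor of $\pi$.
Hence $k_p^\pm(\pi_\good) \leq k_p^\pm(\pi)$.
This completes the proof of Theorem \ref{existence}.

\subsection{Ends of complementary series}\label{sec.ends}

\begin{prop}\label{ends}
Let $\pi$ be irreducible, unitary and $\psi$-bounded, and let $p$ be a site.
Then every $\xi \leq T^+ \rtimes \pi$ satisfies $k^+(\xi) > k^+(\psi)$ or $k^-(\xi) > k^-(\psi)$.
\end{prop}
\begin{proof}
By \eqref{f3},
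\[
M(S^\pm\nu^s,\pi) \circ M(\tau^\pm\nu^s,S^\pm\nu^s \rtimes \pi)
= M((S^\pm \times \tau^\pm)\nu^s,\pi) \circ J(\tau^\pm,S^\pm).
\]
By Lemma \ref{prep} (1), the right side is $M(T^\pm\nu^s,\pi)$,
preceded by a surjection and followed by an injection which do not depend on $s$.
On the left side, $M(S^\pm\nu^s,\pi)$ is clean, and Lemma \ref{prep} (2) describes the other factor.
We obtain
\[
o(T^\pm,\pi) = o(S^\pm,\pi) + k^\pm(\pi).
\]
We also see that the image of $K_\pm = K(T^\pm,\pi)$ is isomorphic to the sum of the images of the $K(\tau^\pm,\eta)$,
where $\eta$ runs over the summands of $S^\pm \rtimes \pi$ with $k^\pm(\eta) = k^\pm(\pi)$.
By Lemma \ref{socle}, every constituent $\xi$ of the image of $K_\pm$ has $k^\pm(\xi) = k^\pm(\pi)+1$.

Put $A_\pm(s) = s^{o(T^\pm,\pi)}M(T^\pm\nu^s,\pi)$, so that $A_\pm(0) = K_\pm$.
Then $A_+(s)A_-(-s)$ is a scalar unit times $s^d$, where by Lemma \ref{prep} (3),
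\[
d = o(T^+,\pi) + o(T^-,\pi) - m(T^+,\pi) = k^+(\pi) + k^-(\pi) - a_y(\pi) + 1.
\]
We have $d \geq 0$ since $A_\pm$ are holomorphic, and $d \leq 1$ by Proposition \ref{key}.

Suppose that $d = 0$. Then $K_+$ and $K_-$ are bijective, so $\xi$ occurs in both images.
By \eqref{sum}, $k^\pm(\pi) = k^\pm(\psi)$ for one of the signs, and the assertion follows.

Suppose that $d = 1$. Then $k^\pm(\pi) = k^\pm(\psi)$ for both signs.
If $K_-v = 0$, then $A_-(-s)v = s\,w(s)$ with $w$ holomorphic, and $K_+w(0) = cv$ with $c \neq 0$.
So the kernel of $K_-$ lies in the image of $K_+$.
Hence $\xi \leq T^- \rtimes \pi$ occurs in one of the two images, and the assertion follows again.
\end{proof}

\subsection{Cancellation}

\begin{prop}\label{cancel}
Let $\pi$ be quasi-unitary, let $\pi_1$ be irreducible and unitary, and suppose that both are $\psi$-bounded.
Let $S = \tau_\chi$ for a parameter $\chi$.
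If $S \rtimes \pi$ and $S \rtimes \pi_1$ have a common constituent, then $\pi \cong \pi_1$.
\end{prop}
\begin{proof}
We argue by induction on the degree of $S$, for all $\psi$ at once.
There is nothing to prove if $S$ is empty.
Let $\pi'$ be a common constituent.
By Lemma \ref{quasi} and unitarity, it embeds in both representations.
\vskip 5pt

\emph{Case 1: $\chi = \chi'+\chi''$ with nonzero parameters $\chi'$ and $\chi''$.}
Then $\pi'$ occurs in $\tau_{\chi'} \rtimes \eta$ and in $\tau_{\chi'} \rtimes \eta_1$
for some $\eta \leq \tau_{\chi''} \rtimes \pi$ and $\eta_1 \leq \tau_{\chi''} \rtimes \pi_1$.
Here $\eta$ is quasi-unitary, $\eta_1$ is unitary, and both are $(\psi+2\chi'')$-bounded.
The induction hypothesis gives first $\eta \cong \eta_1$, and then $\pi \cong \pi_1$.
\vskip 5pt

\emph{Case 2: $\chi = [A,B]_\rho$ with $A > 0$.}
Then $S = U^\epsilon$ for some site and some sign $\epsilon$.
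Namely, take $(\rho,B,A)$ and $+$ if $B<A$, and $(\rho,A-1,A)$ and $-$ if $B=A$.
By \eqref{emb}, $\pi'$ embeds in $(\tau^\epsilon)^\vee \rtimes \xi$ and in $(\tau^\epsilon)^\vee \rtimes \xi_1$
for some $\xi \leq T^\epsilon \rtimes \pi$ and $\xi_1 \leq T^\epsilon \rtimes \pi_1$.
By Lemma \ref{socle} (1), $\xi = \xi_1$.

By Proposition \ref{ends} for $\pi_1$, we can fix a sign such that $k^\pm(\xi) > k^\pm(\psi)$.
Since $\xi \leq T^\mp \rtimes \pi$, \eqref{emb} shows that
$\xi \leq (\tau^\pm)^\vee \rtimes \eta$ for some $\eta \leq S^\pm \rtimes \pi$.
By \eqref{subadd}, $k^\pm(\eta) \leq k^\pm(\pi) < k^\pm(\xi)$.
So $\xi = \soc((\tau^\pm)^\vee \rtimes \eta)$ by Lemma \ref{socle} (3).
In the same way, $\xi = \soc((\tau^\pm)^\vee \rtimes \eta_1)$ for some $\eta_1 \leq S^\pm \rtimes \pi_1$.
Hence $\eta = \eta_1$, and the induction hypothesis applies to $S^\pm$.
\vskip 5pt

\emph{Case 3: $\chi = [0,0]_\rho$, so that $S = \rho$.}
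Suppose that $\pi \not\cong \pi_1$.
Put $X = \pi \oplus \pi_1$, and let $V \subset \rho \rtimes X$ be a diagonal copy of $\pi'$.
It satisfies the hypothesis of Lemma \ref{orbit} (2).
The operators $J(\rho\nu^s,\rho)$ and $J(\rho,\rho\nu^{-s})$ coincide in the compact realization,
and have a simple pole with scalar residue.
Put $R(s) = cs\,J(\rho\nu^s,\rho)$, with $c$ chosen so that $R(0) = 1$.
Put $A(s) = s^{o(\rho,X)}M(\rho\nu^s,X)$ and $K = A(0) \neq 0$.
By \eqref{f1} and functoriality, $\Phi(s) = R(s)A(s)R(s)$ preserves the space of $\rho \rtimes V$.
Taking $s=0$, we see that $K$ preserves $V$. It acts there by a scalar $\kappa$.

Let $f \in \rho \rtimes V$ be transverse.
Then $f(1) = 0$ and $(R'(0)f)(1) = c\Lambda(f)$.
Differentiating $\Phi(s)f$ at $s=0$ and evaluating at $1$, we get
\[
c\,(\kappa+K)\Lambda(f) \in \rho \otimes V.
\]
By Lemma \ref{orbit}, the image of $\kappa+K$ lies in $V$.
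But $\kappa+K$ preserves $\rho \rtimes \pi$ and $\rho \rtimes \pi_1$, and these meet $V$ trivially.
So $K = -\kappa$.
Restricting to $V$ gives $\kappa = 0$, which contradicts $K \neq 0$.
\end{proof}

\subsection{Proof of Theorem \ref{membership}}\label{sec.membership}
Since $\pi$ is of good parity and the numbers $a_y$ of $\pi$ and $\psi$ agree,
we have $\lambda(\pi) = \supp(\tau_\psi)$.
So $\psi$ is an $A$-parameter for $G_n$.

For a site $p = (\rho,x,y)$, let
\[
\beta_p^+ = [y,x]_\rho + [y-1,x+1]_\rho, \qquad \beta_p^- = [y,x+1]_\rho + [y-1,x]_\rho
\]
be the parameters of $U^+ \times S^+$ and $U^- \times S^-$.
By (G4), these are the two constituents of $T^+ \times T^-$.
So for every $A$-parameter $\psi'$ of good parity, (A2) gives
\begin{equation}\label{relation}
T_p^+ \rtimes \Theta_{\psi'} = \pm\Theta_{\psi'+\beta_p^+} \pm \Theta_{\psi'+\beta_p^-}.
\end{equation}
Put $\alpha_p = \beta_p^+ - \beta_p^-$. All numbers $a_z(\alpha_p)$ vanish.
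By \eqref{count}, we have $k_p^\pm(\beta_p^\mp) = 0$, $k_p^\pm(\alpha_p) = \pm1$,
and $k_q^\pm(\alpha_p) = 0$ for $q \neq p$.

The $L$-parameter $\phi_\pi$ is self-dual and of good parity, and for $i \geq 1$ we have
\[
(\rho\nu^{i/2} \oplus \rho\nu^{-i/2}) \boxtimes S_a
= \phi_{\rho \boxtimes S_a \boxtimes S_{i+1}} - \phi_{\rho \boxtimes S_a \boxtimes S_{i-1}}.
\]
Hence $\phi_\pi = \phi_{\psi_0}$ for a virtual parameter $\psi_0$.
It has the same numbers $a_y$ as $\psi$, so by $(\ast)$,
\[
\psi - \psi_0 = \sum_p n_p\alpha_p, \qquad n_p = k_p^+(\psi) - k_p^+(\psi_0).
\]
Choose virtual parameters $\psi_0, \psi_1, \dots, \psi_l = \psi$ with $l = \sum_p |n_p|$,
such that each difference $\psi_{i+1}-\psi_i$ is of the form $\pm\alpha_p$.
Every $k_q^\pm(\psi_i)$ then lies between $k_q^\pm(\psi_0)$ and $k_q^\pm(\psi)$.
Next choose a parameter $\chi$ so large that $\psi_0+2\chi$ is a parameter and, for each $i<l$,
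\begin{equation}\label{step}
\{\psi_i+2\chi,\ \psi_{i+1}+2\chi\} = \{\psi'+\beta_p^+,\ \psi'+\beta_p^-\}
\end{equation}
for a site $p$ and a parameter $\psi'$, both depending on $i$.
All these parameters are $A$-parameters for groups in our series,
because $2\chi$ and $\beta_p^\pm$ have even dimension and trivial determinant.

By (L2), there is $\xi \leq \tau_\chi \rtimes \pi$ with $\phi_\xi = \phi_{\psi_0+2\chi}$.
By (A1), $\xi \in \Theta_{\psi_0+2\chi}$, so $\xi$ is $(\psi_0+2\chi)$-bounded by Proposition \ref{packet}.
It is also $(\psi+2\chi)$-bounded, since $\pi$ is $\psi$-bounded.
Therefore $\xi$ is $(\psi_i+2\chi)$-bounded for every $i$.

In the notation of \eqref{step}, it follows that for both signs,
\[
k_p^\pm(\xi) \leq k_p^\pm(\psi'+\beta_p^\mp) = k_p^\pm(\psi').
\]
Every $\pi' \in \Theta_{\psi'}$ is unitary and $\psi'$-bounded.
By Proposition \ref{ends}, $\xi$ is not a constituent of $T_p^+ \rtimes \pi'$.
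So \eqref{relation} shows that the coefficients of $\xi$ in $\Theta_{\psi_i+2\chi}$ and $\Theta_{\psi_{i+1}+2\chi}$
agree up to sign.
After $l$ steps we find, using (A2), that
\[
\xi \in \Theta_{\psi+2\chi} = \pm\,\tau_\chi \rtimes \Theta_\psi.
\]
Thus $\xi \leq \tau_\chi \rtimes \pi_1$ for some $\pi_1 \in \Theta_\psi$.
By Propositions \ref{packet} and \ref{cancel}, $\pi \cong \pi_1 \in \Pi_\psi$.
This completes the proof of Theorem \ref{membership},
and hence of Theorems \ref{explicit} and \ref{main}.

\section{Remarks}

\subsection{A description of the packets}
M{\oe}glin \cite{Moe-mult} proved that $\Pi_\psi$ is multiplicity free,
so that each of its members has a nonzero coefficient in $\Theta_\psi$.
This was not needed above.
Together with Proposition \ref{packet} and Theorem \ref{membership}, it shows that for $\psi$ of good parity,
$\Pi_\psi$ is exactly the set of irreducible unitary $\psi$-bounded representations of good parity.

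\subsection{Some examples}
Let $\rho$ be the trivial character of $\GL_1(F)$, and omit it from the notation.
Consider the unitary representation $\pi = \soc(\Delta[0,-1] \rtimes \mathbf{1})$ of $\Sp_4(F)$.
The exponents in $\lambda(\pi)$ are $-1,0,0,0,1$, so $g(0,0) = 2$ and $g(1,1) = 1$.
Its Jacquet modules give $g(-1,1) = 0$ and $g(0,1) = 1$.
The only nonzero integers \eqref{mult} are $c(1,0) = c(0,0) = 1$.
Thus $\psi(\pi) = (S_2 \boxtimes S_2) \oplus (S_1 \boxtimes S_1)$.

If $\pi$ is supercuspidal, then all $k_p^\pm(\pi)$ vanish.
Theorem \ref{membership} then recovers the known fact that
$\pi \in \Pi_\psi$ for every parameter $\psi$ with $\supp(\tau_\psi) = \lambda(\pi)$.

\end{document}
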